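\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=4em}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Zero}{Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\newtheorem{thmint}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
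\numberwithin{equation}{section}

\title{Euler characteristic and topological index in transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Discrete sets definable in the differential field of transseries, or in a maximal Hardy field, have an Euler characteristic, constructed model-theoretically by van den Dries.
This paper computes it.
The solutions of a polynomial differential system that lie in a bounded semialgebraic set $S$ have the same Euler characteristic as the semialgebraic set of points whose immediate past lies in $S$.
It follows that Euler characteristics of discrete fibres satisfy a Tarski--Seidenberg theorem without the valuation, and that a finite solution set has size at most singly exponential in the order.
The formula also has a converse: a system has a non-oscillating solution in $S$ if and only if some semialgebraic subset of $S$ has nonzero index, and the closed $H$-fields are exactly the nontrivial real closed $H$-fields in which nonzero index guarantees a solution.
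\end{abstract}
\maketitle

\section{Introduction}

A semialgebraic set has two basic invariants, its dimension and its Euler characteristic $\chi$, the latter being the alternating count of the cells in any cell decomposition.
One would like to have both for sets defined by algebraic differential equations and inequalities in the differential field $\T$ of transseries.
The right setting is that of \emph{closed $H$-fields}, which include $\T$ \cite{ADH} and every maximal Hardy field \cite{maxHf}.
Dimension was developed for closed $H$-fields in \cite{dim} and for transserial tame pairs in \cite{pcdim}.
In both cases the nonempty definable sets of dimension zero are the discrete ones.
This leaves the solution sets of differential systems undistinguished, since for a closed $H$-field $K$ and a polynomial map $f\colon K^n\to K^n$, the set
\[
\Sol(f)\ :=\ \{y\in K^n : y'=f(y)\}
\]
is always discrete.

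Answering a question from \cite{dim}, van den Dries \cite{fubini} showed that the Euler characteristic of semialgebraic sets of constants extends uniquely to an invariant $\E$ of discrete definable sets satisfying Fubini's theorem.
It equals the cardinality on finite sets, so it is the natural way to count the solutions of a differential system in $K$.
The construction proceeds by repeatedly fibring a set over the constant field, and for $\Sol(f)$, finding such fibrations amounts to solving the system asymptotically.
This paper shows that $\E$ can instead be read off from the vector field.

Consider first a real system $y'=f(x,y)$ with $f$ polynomial, and a semialgebraic $S\subseteq\R^{1+n}$.
Let $S^-$ be the set of points $p$ such that the trajectory through $p$ lies in $S$ at all times shortly before it reaches $p$.
This set is described by the signs of finitely many Lie derivatives.
The same description defines a semialgebraic set $S^-\subseteq K^n$ for each semialgebraic $S\subseteq K^n$.
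For bounded $S$, we call $\ind_f S:=\chi(S^-)$ the \emph{index} of $S$, where $\chi$ is computed in the real closed field $K$.
A cutoff at infinity extends the index to unbounded $S$.

\begin{thmint}\label{int:index}
If $K$ is a closed $H$-field, $f\colon K^n\to K^n$ is a polynomial map, and $S\subseteq K^n$ is semialgebraic, then
\[
\E\big(\Sol(f)\cap S\big)\ =\ \ind_f S.
\]
\end{thmint}

There is no smoothness, transversality, or nondegeneracy assumption.
For instance, on an invariant bounded algebraic set $V$ we obtain the Poincar\'e--Hopf formula $\E(\Sol(f)\cap V)=\chi(V)$, in which solutions in $K$ of a time-dependent system take the place of equilibria.

The left side of the formula counts solutions in $K$, while the right side involves only the ordered differential field generated by the coefficients.
Call a subset of $K^n$ \emph{valuation-free} if it is a boolean combination of sets $\{y: P(y)>0\}$ with $P$ a differential polynomial over $K$.
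Projections of such sets need not be valuation-free, even when the fibres are discrete: the valuation ring of $\T$ is an example \cite[Corollary~16.2.6]{ADH}.
Indeed, quantifier elimination for $\T$ uses the valuation and two further predicates.
None of these is needed if we count the points of a fibre instead of asking whether it has any.

\begin{thmint}\label{int:elim}
If $X\subseteq K^{m+n}$ is valuation-free and each fibre $X_a$, $a\in K^m$, is discrete, then $\{a\in K^m:\E(X_a)=k\}$ is valuation-free for every $k\in\Z$.
In particular, finite-to-one projections of valuation-free sets are valuation-free.
\end{thmint}

The formula also makes the uniform finiteness theorem of \cite{dim} (see also \cite[Corollary~5]{maxHf}) quantitative.

\begin{thmint}\label{int:bound}
There is an absolute constant $c$ with the following property.
If $X\subseteq K$ is discrete and defined by sign conditions on $m$ differential polynomials of order at most $r$ and degree at most $d$, where $m,r,d\ges1$, then $|\E(X)|\les(2mrd)^{cr}$.
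In particular, this bounds $|X|$ when $X$ is finite.
\end{thmint}

A single equation of order $r$ and degree $2d$ can have exactly $d^r$ solutions, so an exponent linear in $r$ is the best possible.

By Theorem~\ref{int:index}, a set of nonzero index contains a solution.
This is an algebraic counterpart of Wa\.zewski's principle \cite{waz}, and it turns out to contain the whole theory of closed $H$-fields.
It replaces Liouville closedness, $\omega$-freeness, and newtonianity by one geometric condition.

\begin{thmint}\label{int:axiom}
A real closed $H$-field $F$ with nontrivial derivation is closed if and only if for every polynomial map $f\colon F^n\to F^n$ and semialgebraic $S\subseteq F^n$ with $\ind_fS\neq0$, there is $y\in S$ with $y'=f(y)$.
\end{thmint}

From this we deduce that the index detects every solvable system, already over the original coefficient field.
The following case can be stated in classical terms.
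A solution $y\colon(x_0,+\infty)\to\R^n$ is \emph{non-oscillating} if $P(x,y(x))$ has eventually constant sign in $\{-,0,+\}$ for every real polynomial $P$.

\begin{thmint}\label{int:real}
Let $f\colon\R^{1+n}\to\R^n$ be polynomial and let $S\subseteq\R^{1+n}$ be semialgebraic with bounded fibres $S_x$.
Then the following are equivalent:
\begin{enumerate}
\item $y'=f(x,y)$ has a non-oscillating solution with $y(x)\in S_x$ for all large $x$;
\item some semialgebraic $T\subseteq S$ satisfies $\chi\big((T^-)_x\big)\neq0$ for all large $x$.
\end{enumerate}
\end{thmint}

We now turn to related work.
The relation between Euler characteristics of entrance and exit sets and zeros of a vector field goes back to \cite{morse,pugh}.
It is part of Conley index theory \cite{conley,mccord}, and \cite{srz} gives a version for periodic solutions of periodic systems.
Our index is modelled on these.
The set $S^-$ and its description by Lie derivatives appear in \cite{lzz}, where they are used to test invariance of semialgebraic sets.
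An existence theorem for Hardy field solutions of a class of polynomial systems on even-dimensional spheres is in \cite[Theorem~8.1]{sinks}.
Theorem~\ref{int:index} gives the exact count, on arbitrary semialgebraic sets.

The closest predecessor of Theorem~\ref{int:axiom} is \cite{divp}, which characterizes closed $H$-fields among Liouville closed ones by the intermediate value property for differential polynomials.
Singly exponential bounds for finite sets in differentially closed fields are in \cite{bin}.
They do not yield Theorem~\ref{int:bound}, because an equation such as $y''+y=0$ has finitely many solutions in $K$ but infinitely many in a differentially closed field.
Throughout, we rely on the main results of \cite{ADH} and on \cite{dim,fubini}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the facts we use.
Section~\ref{sec:index} defines the index over any real closed differential field and shows that it vanishes in the presence of a Lyapunov function.
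Section~\ref{sec:formula} proves the index formula, first for sets without solutions and then by integrating over the constant field.
Section~\ref{sec:cons} derives the elimination theorem and the bounds, and Section~\ref{sec:converse} proves the converse results.
Section~\ref{sec:pairs} identifies the sets in a transserial tame pair that are coanalyzable relative to the constants, a question raised in \cite{pcdim}, and shows that Fubini's theorem cannot be extended to all definable sets.
The main results are:
\begin{itemize}
\item Theorem~\ref{int:index}: Theorem~\ref{thm:index}.
\item Theorem~\ref{int:elim}: Theorem~\ref{thm:elim}.
\item Theorem~\ref{int:bound}: Proposition~\ref{prop:bound} and the proof following it.
\item Theorem~\ref{int:axiom}: Theorem~\ref{thm:axiom}.
\item Theorem~\ref{int:real}: Theorem~\ref{thm:converse} and the proof following it.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

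\subsection{Semialgebraic Euler characteristic}
For a set definable in an o-minimal expansion of a real closed field, $\chi$ is the Euler characteristic of \cite[Chapter~4]{tame}, so a point has $\chi=1$ and an open interval has $\chi=-1$.
It is additive, invariant under definable bijections and elementary extensions, definable in families, and satisfies Fubini's theorem.
For a function $\varphi$ with finitely many integer values and definable level sets, put $\int\varphi\,d\chi:=\sum_kk\,\chi(\varphi^{-1}(k))$.
In one variable we call such a $\varphi$ a \emph{step function}.
Since half-open intervals have $\chi=0$, a step function $\varphi$ satisfies
\begin{equation}\label{eq:half}
\int_{(a,b]}\varphi\,d\chi=0\ \text{ if $\varphi$ is left continuous},\qquad
\int_{[a,b)}\varphi\,d\chi=0\ \text{ if $\varphi$ is right continuous}.
\end{equation}
We write $\overline S$ for the closure of $S$ and put $|y|^2:=y_1^2+\dots+y_n^2$.

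\subsection{Closed \texorpdfstring{$H$}{H}-fields}
We follow the notation of \cite{ADH}.
For a valued differential field $F$, let $C$ be its constant field, $\cO$ its valuation ring, $\co$ the maximal ideal of $\cO$, and $v$ its valuation, with subscripts when needed.
We write $a\preccurlyeq b$, $a\prec b$, and $a\asymp b$ for $va\ges vb$, $va>vb$, and $va=vb$, and put $a^\dagger:=a'/a$.
The ring of differential polynomials is $F\{Y\}$, and ``d-algebraic'' means ``differentially algebraic''.

A \emph{pre-$H$-field} is an ordered differential field with a convex valuation ring such that
\begin{gather}
0<g\prec1\ \Longrightarrow\ g'<0,\label{eq:ph2}\\
u\preccurlyeq1\ \text{ and }\ 0\neq g\prec1\ \Longrightarrow\ u'\prec g^\dagger.\label{eq:ph3}
\end{gather}
Condition \eqref{eq:ph2} is equivalent to $g'>0$ for all $g>\cO$.
An \emph{$H$-field} is a pre-$H$-field with $\cO=C+\co$, and then $\st\colon\cO\to C$ denotes the standard part map.
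A pre-$H$-field is \emph{grounded} if it has a nonzero $h\not\asymp1$ with $h^\dagger\preccurlyeq g^\dagger$ for all nonzero $g\not\asymp1$.
It is \emph{$\omega$-free} if it is nontrivially valued, is not grounded, and for each $a$ in it there is $g\succ1$ in it with
\begin{equation}\label{eq:omega}
a-2(g^{\dagger\dagger})'+(g^{\dagger\dagger})^2\ \succcurlyeq\ (g^\dagger)^2.
\end{equation}
An $H$-field is \emph{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative; then it is not grounded.
It is \emph{newtonian} if each differential polynomial of Newton degree~$1$ has a zero in $\cO$ (Newton degree is needed only in Section~\ref{sec:converse}).
A \emph{closed $H$-field} is a Liouville closed, $\omega$-free, newtonian $H$-field.
We do not assume small derivation.

Throughout, $K$ is a closed $H$-field, and $K^*$ is an elementary extension of $K$ that is sufficiently saturated and strongly homogeneous.
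For $X$ definable in $K$, its extension to $K^*$ is $X^*$.
For a differential polynomial $P$ in one indeterminate, $\Zero(P)$ is its zero set in $K$.

\begin{fact}[\cite{ADH}]\label{fact:adh}\mbox{}
\begin{enumerate}
\item\label{adh:mc} Every pre-$H$-field extends to a closed $H$-field, and the theory of closed $H$-fields is model complete in the language of ordered valued differential rings \textup{(}Section~14.5 and Corollary~16.2.5\textup{)}.
\item\label{adh:const} $K$ has no proper d-algebraic $H$-field extension with constant field $C$, and the definable subsets of $C^n$ are semialgebraic \textup{(}Theorems~16.0.3 and 16.0.2\textup{)}.
\item\label{adh:omega} A d-algebraic pre-$H$-field extension of an $\omega$-free pre-$H$-field is $\omega$-free \textup{(}Theorem~13.6.1\textup{)}.
\item\label{adh:qe} If a differential subfield $F$ of $K$ is grounded or $\omega$-free, then every ordered valued differential field embedding $F\to K$ is a partial elementary map \textup{(}Theorem~16.0.1 and Section~16.3\textup{)}.
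\item\label{adh:inf} Let $R\in K^*$ with $R>K$, and put $R_0:=R$ and $R_{k+1}:=R_k^\dagger$.
Then $K<R_{k+1}^m<R_k$ for all $k$ and all $m\ges1$.
In particular, $R$ is not d-algebraic over $K$ \textup{(}Lemmas~16.6.9 and 16.6.10\textup{)}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:cofinal}
Let $F\subseteq F_1$ be an extension of pre-$H$-fields of finite transcendence degree.
If $F$ is grounded, then so is $F_1$.
If $F$ is $\omega$-free, then so is $F_1$, and for each $g\prec1$ in $F_1$ there is $\varepsilon\in F^>$ with $g\prec\varepsilon\prec1$.
\end{lem}
\begin{proof}
The value group of $F_1$ has finite rational rank over that of $F$, so it has only finitely many new archimedean classes.
In a pre-$H$-field, $v(g^\dagger)$ is a weakly decreasing function of the archimedean class of $vg\neq0$.
This gives the first claim.
If $F$ is $\omega$-free, then so is $F_1$ by Fact~\ref{fact:adh}\ref{adh:omega}.
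If there were no $\varepsilon$ as claimed, then $F_1$ would have a least nonzero archimedean class and so be grounded.
\end{proof}

\subsection{Discrete definable sets}
\begin{fact}[\cite{dim}]\label{fact:dim}
A definable $X\subseteq K^n$ is discrete if and only if $X\subseteq\Zero(P_1)\times\dots\times\Zero(P_n)$ for some nonzero $P_1,\dots,P_n\in K\{Y\}$.
Discrete definable sets are closed in $K^n$.
They are preserved by definable images and by unions of definable families with discrete base.
If $X\subseteq K^{m+1}$ is definable with discrete fibres, then there are finitely many differential polynomials $P_i$ over $K$ such that each $X_a$ is contained in $\Zero(P_i(a,Y))$ for some $i$ with $P_i(a,Y)\neq0$.
\end{fact}

Thus $\Sol(f)$ is discrete, since each of its points in $K^*$ generates a differential field of finite transcendence degree over $K$.
By Fact~\ref{fact:adh}\ref{adh:inf}, Lemma~\ref{lem:cofinal}, and compactness:

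\begin{cor}\label{cor:gap}
Every discrete definable set is bounded.
If $D\subseteq\co$ is discrete and definable, then there is $\varepsilon\in K^>$ with $d\prec\varepsilon\prec1$ for all $d\in D$.
\end{cor}

The discrete definable sets are those fiberable over $C$ \cite[Section~6]{dim}, so the following applies to them.

\begin{fact}[{\cite[Theorem~1.1 and Section~3]{fubini}}]\label{fact:fubini}
There is a unique additive $\Z$-valued function $\E$ on discrete definable sets that agrees with $\chi$ on semialgebraic subsets of each $C^n$, is $1$ on singletons, and has the following property.
If $\pi\colon X\to B$ is a definable map of discrete sets, then the sets $B_k:=\{b\in B:\E(\pi^{-1}(b))=k\}$ are definable, almost all are empty, and $\E(X)=\sum_kk\E(B_k)$.
In $K^*$, the function $\E$ takes finitely many values on any definable family of discrete sets, with definable level sets.

Likewise, semialgebraic dimension on the sets $C^n$ extends to a function $\rk$ on discrete definable sets, with values in $\N$ on nonempty sets and $\rk\emptyset=-\infty$.
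It is monotone, and for $\pi$ as above, $\rk X=\max_k\big(k+\rk\{b:\rk\pi^{-1}(b)=k\}\big)$, where these sets are definable.
\end{fact}

By uniqueness, $\E$ is invariant under automorphisms of $K^*$, so its level sets are definable over the same parameters as the family.
By uniqueness again, $\E(X)=\E(X^*)$.

\section{The index}\label{sec:index}

In this section, $F$ is any real closed differential field, $Y=(Y_1,\dots,Y_n)$, and $f\in F[Y]^n$.
Let $\delta$ be the derivation of $F(Y)$ that extends the derivation of $F$ and satisfies $\delta Y_i=f_i$.
Thus $P(y)'=(\delta P)(y)$ whenever $y'=f(y)$.
A rational function is \emph{regular} on a set if it can be written as $P/Q$ with $Q$ nowhere zero on that set.

\subsection{The immediate past of a semialgebraic set}
For $a\in F^n$, define the ring morphism
\[
\tau_a\colon F[Y]\to F[[s]],\qquad \tau_aP\ :=\ \sum_{k}(\delta^kP)(a)\frac{(-s)^k}{k!}.
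\]
It extends to rational functions $g$ regular at $a$, and $\tau_a(\delta g)=-\frac{d}{ds}\tau_ag$.
Order $F[[s]]$ by the sign of the first nonzero coefficient.
Then the restriction of $\tau_a$ to $F$ preserves the ordering.

\begin{defn}
Let $S\subseteq F^n$ be defined by a boolean combination of sign conditions on $P_1,\dots,P_m\in F[Y]$.
Its \textbf{immediate past} $S^-$ is the set of $a\in F^n$ such that $\tau_aP_1,\dots,\tau_aP_m$ satisfy the same combination of sign conditions.
\end{defn}

This depends only on $S$, because quantifier-free formulas that are equivalent in $F$ remain so in every ordered field extension.
By noetherianity, for each $P\in F[Y]$ there is an identity
\begin{equation}\label{eq:noeth}
\delta^NP\ =\ \sum_{j<N}B_j\,\delta^jP\qquad(N\ges1,\ B_j\in F[Y]).
\end{equation}
Then the sign of $\tau_aP$ is determined by its first $N$ coefficients.
Hence $S^-$ is semialgebraic, and its formation commutes with passing to real closed differential field extensions.

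\begin{lem}\label{lem:past}
The map $S\mapsto S^-$ preserves boolean operations, and:
\begin{enumerate}
\item\label{past:cl} $S^-\subseteq\overline S$;
\item\label{past:pt} if $a'=f(a)$, then $\{a\}^-=\{a\}$;
\item\label{past:trans} $\{P=0,\ \delta P\neq0\}^-=\emptyset$ for all $P\in F[Y]$;
\item\label{past:cut} if $h$ is regular on $\overline S$ and $\delta h>0$ on $\overline S$, then $(S\cap\{h\les0\})^-=S^-\cap\{h\les0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Preservation of boolean operations is clear.
Every open box is contained in its immediate past, which gives \ref{past:cl}.
If $a'=f(a)$, then the ideal of $a$ is closed under $\delta$, so $\tau_a(Y_i-a_i)=0$ for all $i$; this gives \ref{past:pt}.
For \ref{past:trans}, note that $\tau_aP=0$ implies $\tau_a(\delta P)=0$.
For \ref{past:cut}, note that $\tau_ah<0$ if $h(a)=0$ and $(\delta h)(a)>0$.
\end{proof}

To treat unbounded sets, let $R$ be a differential indeterminate, and put $R_0:=R$ and $R_{k+1}:=R_k^\dagger$.
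The $R_k$ are algebraically independent over $F$ and generate $F\langle R\rangle$.
Order this field so that a polynomial in $R_0,R_1,\dots$ has the sign of its lexicographically leading coefficient.
If $F\subseteq K$, then every element $R>K$ of $K^*$ induces this ordering by Fact~\ref{fact:adh}\ref{adh:inf}.

\begin{defn}
The \textbf{index} of a semialgebraic $S\subseteq F^n$ is
\[
\ind_fS\ :=\ \chi\big((S\cap\{|Y|^2<R\})^-\big),
\]
computed in the real closure of $F\langle R\rangle$.
For bounded $S$, this is just $\chi(S^-)$.
\end{defn}

The index is additive in $S$ and unchanged under real closed differential field extensions of $F$.
The following computation is used in Section~\ref{sec:converse}.

\begin{ex}\label{ex:riccati}
For $a\in F$, the real and imaginary parts of the Riccati equation $2z'+z^2+a=0$ form the system
\begin{equation}\label{eq:ric}
2u'=w^2-u^2-a,\qquad w'=-uw.
\end{equation}
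We claim that $F^2$ has index $2$.
With $b:=R-u^2-w^2$, we have $\delta b=R'+u(u^2+w^2+a)$.
On the circle $b=0$, this is negative exactly on the open arc $u<u_0:=-R'/(R+a)$.
Each of $R'$, $R''$, and $Ru_0$ is less than $R^{5/4}$ in absolute value.
So the arc has two endpoints, and at these $\delta^2b=R''+(R+a)\delta u+u_0(R'+a')$ is positive, its dominant term being $R^2/2$.
Thus $\{b>0\}^-$ consists of an open disc, an open arc, and two points, and the index is $1-1+2=2$.
\end{ex}

\subsection{Crossing a hypersurface}
The next proposition contains all the analysis in the paper.
Its proof compares two slicings of a neighbourhood of a hypersurface, using the following lemma.
In this subsection, ``definable'' refers to the o-minimal structure $\R_{\mathrm{an}}$.

\begin{lem}\label{lem:strip}
Let $J\subseteq\R$ be an open interval and $c,\eta_0>0$.
Let $\psi\colon J\times\R\times(0,\eta_0)\to\Z$ be definable with $\psi(u,w,\eta)=0$ whenever $|u-w|>c\eta$.
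Then there is $x_0\in J$ such that for all small $\eta>0$,
\[
\int\psi(x_0,w,\eta)\,d\chi(w)\ =\ \int\psi(u,x_0,\eta)\,d\chi(u).
\]
\end{lem}
\begin{proof}
By cell decomposition, there are a box $J_1\times(0,\eta_1)\subseteq J\times(0,\eta_0)$ and $C^1$ functions
\[
u-c\eta\ =\ w_1(u,\eta)\ <\ \dots\ <\ w_k(u,\eta)\ =\ u+c\eta
\]
on it such that $\psi$ is constant on each graph and on each band between consecutive graphs, and each $\partial w_j/\partial u$ has constant sign.
This sign is positive, since $w_j(u,\eta)\to u$ as $\eta\to0$.
Take $x_0\in J_1$, and let $\eta<\eta_1$ be so small that $[x_0-c\eta,x_0+c\eta]\subseteq J_1$.
Then $w_j(u,\eta)=x_0$ has a unique solution $u_j$, and $u_k<\dots<u_1$.
So the line $w=x_0$, like the line $u=x_0$, meets each graph in a point and each band in an open interval.
\end{proof}

\begin{prop}\label{prop:cross}
Let $S\subseteq F^n$ be bounded and semialgebraic.
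Suppose that $h\in F(Y)$ is regular on $\overline S$ and $\delta h>0$ on $\overline S\cap\{h=0\}$.
Then for all sufficiently small $\eta\in F^>$,
\[
\chi(S^-\cap\{h=-\eta\})\ =\ \chi(S^-\cap\{h=0\}).
\]
\end{prop}
\begin{proof}
Suppose not.
We first transfer the counterexample to real analytic coefficients.
Fix polynomials defining $S$, and an identity \eqref{eq:noeth} for each of them, with the same $N$.
Let $\lambda$ list the coefficients of $f$, of the numerator and denominator of $h$, and of all these polynomials, including the $B_j$.
The identities, the hypotheses, and the failure of the conclusion are expressed by a formula $\theta(\lambda,\lambda',\dots,\lambda^{(N)})$ in the language of ordered rings, which we may take to be quantifier-free.
Adjoin to $\Q\langle\lambda\rangle$ the element $\sqrt{|b|}$ for each value $b$ of a polynomial occurring in $\theta$.
By Singer's theorem \cite{singer}, every finitely generated formally real differential field is isomorphic to a differential field of real meromorphic functions.
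Because of the square roots, such an isomorphism preserves the signs of the elements $b$.
We obtain real analytic functions $\lambda(x)$ on an open interval $I$ such that $\theta(\lambda(x),\dots,\lambda^{(N)}(x))$ holds for \emph{every} $x\in I$.

Now $\delta$ is the analytic vector field $\partial/\partial x+\sum_if_i\,\partial/\partial y_i$ on $I\times\R^n$.
Let $\mathbf S,A\subseteq I\times\R^n$ be the sets whose fibres are defined by the formulas for $S$ and $S^-$.
Shrinking $I$, we arrange that $\lambda$ is definable, that $\mathbf S$ is bounded, and, by o-minimality, that the closure of $\mathbf S$ in $I\times\R^n$ has fibres $\overline{\mathbf S_x}$.
Trajectories of $\delta$ are analytic.
Hence, shortly before a trajectory reaches a point $p$, it lies either entirely inside or entirely outside $\mathbf S$, and by \eqref{eq:noeth} the former happens exactly when $p\in A$.
It follows that the indicator function of $A$ is left continuous along every trajectory.

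Take an open interval $J$ with compact closure in $I$, and let $W$ be the part of the closure of $\mathbf S$ lying over $\overline J$.
Then $W$ is compact, it contains the part of $A$ over $J$, and $h$ is analytic near $W$.
Moreover, $\delta h>0$ on $W_0:=W\cap\{h=0\}$.
Let $\Phi_t$ be the local flow of the vector field $(\delta h)^{-1}\delta$ on the open set where $\delta h>0$.
It follows trajectories of $\delta$ in the same direction and satisfies $h\circ\Phi_t=h+t$.
Choose a compact semialgebraic neighbourhood $U$ of $W_0$ and $\eta_0>0$ such that $\Phi$ is analytic near $U\times[-\eta_0,\eta_0]$, hence definable on this set, and such that $W\cap\{|h|\les\eta_0\}\subseteq U$.
Take $c>0$ with $|x(\Phi_t(p))-x(p)|\les c|t|$ there.

For $u\in J$, $w\in\R$, and $0<\eta<\eta_0$, put
\[
\psi(u,w,\eta)\ :=\ \chi\{p\in A:\ h(p)=-\eta,\ x(p)=u,\ x(\Phi_\eta(p))=w\}.
\]
Lemma~\ref{lem:strip} and Fubini yield $x_0\in J$ such that for small $\eta>0$,
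\begin{equation}\label{eq:slices}
\chi(A_{x_0}\cap\{h=-\eta\})\ =\ \chi\{p\in A:\ x(p)\in J,\ h(p)=-\eta,\ x(\Phi_\eta(p))=x_0\}.
\end{equation}
Put $T:=U\cap\{x=x_0,\ h=0\}$ and $T_\eta:=\{q\in T:\Phi_{-\eta}(q)\in A\}$.
As $\eta\to0$, the sets $W\cap\{h=-\eta\}$ enter every neighbourhood of $W_0$.
So for small $\eta>0$, the map $\Phi_\eta$ is a bijection from the set on the right of \eqref{eq:slices} onto $T_\eta$.
Also, $T_0=\{x_0\}\times(A_{x_0}\cap\{h=0\})$.

Finally, take $\eta_1\in(0,\eta_0)$ such that $\chi(T_\eta)$ is constant for $0<\eta<\eta_1$, and consider the set $\{(q,\eta):0\les\eta<\eta_1,\ q\in T_\eta\}$.
Its fibres over $T$ have right continuous indicator functions, so its Euler characteristic is $0$ by \eqref{eq:half}.
Projecting to $[0,\eta_1)$ instead, we get $\chi(T_0)-\chi(T_\eta)=0$ for $0<\eta<\eta_1$.
Together with \eqref{eq:slices}, this contradicts $\theta$ at $x_0$.
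\end{proof}

\begin{cor}\label{cor:lyap}
Let $F$ be a real closed pre-$H$-field, $0<\varepsilon\prec1$ in $F$, and $S\subseteq F^n$ bounded and semialgebraic.
Suppose that $g\in F(Y)$ is regular on $\overline S$ and satisfies $0<g<\varepsilon$ and $\delta g\ges0$ on $S$.
Then $\ind_fS=0$.
\end{cor}
\begin{proof}
On $\overline S$ we have $0\les g\les\varepsilon$ and $\delta g\ges0$.
Put $\varphi(t):=\chi(S^-\cap\{g=t\})$, so that $\ind_fS=\int_{[0,\varepsilon]}\varphi\,d\chi$.
For $t\in(0,\varepsilon]$ we have $t'<0$ by \eqref{eq:ph2}, so $\delta(g-t)>0$ on $\overline S$.
Thus $\varphi$ is left continuous on $(0,\varepsilon]$ by Proposition~\ref{prop:cross}, and $\ind_fS=\varphi(0)$ by \eqref{eq:half}.
If $a\in S^-$ and $g(a)=0$, then $\tau_ag$ is positive with zero constant term, so $\tau_a(\delta g)=-\frac d{ds}\tau_ag<0$.
This contradicts $S\subseteq\{\delta g\ges0\}$.
Hence $\varphi(0)=0$.
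\end{proof}

\section{The index formula}\label{sec:formula}

In this section, $f\in K[Y]^n$ and $\delta$ is the corresponding derivation.

\subsection{Sets without solutions}
We show that a set without solutions is covered by finitely many sets whose index vanishes by Lemma~\ref{lem:past}\ref{past:trans} or Corollary~\ref{cor:lyap}.
The functions $g$ come from the next lemma.

\begin{lem}\label{lem:preH}
Let $F$ be an ordered differential field extension of $K$.
Suppose that $g'<0$ for every $g\in F$ such that $0<g<\varepsilon$ for some $\varepsilon\in\co$.
Then $F$ has a valuation ring making it a pre-$H$-field extension of $K$.
\end{lem}
\begin{proof}
Put $\cO_F:=\{u\in F:|u|<k\text{ for all }k\in K\text{ with }k>\cO\}$.
If $k>\cO$, then also $k/2,\sqrt k>\cO$, so $\cO_F$ is a convex subring of $F$ with $\cO_F\cap K=\cO$.
Its maximal ideal is the convex hull of $\co$, so \eqref{eq:ph2} holds by assumption.

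For \eqref{eq:ph3}, let $u\preccurlyeq1$ and $0<g\prec1$ in $F$.
Take a positive $\varepsilon\in\co$ with $g\prec\varepsilon$.
Applying \eqref{eq:ph2} to $g/\varepsilon$ and $\varepsilon$ gives $g^\dagger<\varepsilon^\dagger<0$.
Take $k\in K$ with $k'=-\varepsilon^\dagger$.
Then $k>\cO$ by \eqref{eq:ph2} and \eqref{eq:ph3} in $K$, so $\ell:=\sqrt k$ satisfies $\ell>\cO$ and $\ell'\prec\varepsilon^\dagger$.
From $\ell\pm u>\cO_F$ we get $|u'|<\ell'$, and hence $u'\prec\varepsilon^\dagger\preccurlyeq g^\dagger$.
\end{proof}

\begin{prop}\label{prop:vanish}
If $S\subseteq K^n$ is bounded and semialgebraic and $\Sol(f)\cap S=\emptyset$, then $\ind_fS=0$.
\end{prop}
\begin{proof}
Call a semialgebraic $U\subseteq S$ \emph{negligible} if all its semialgebraic subsets have index $0$.
A finite union of negligible sets is negligible.
So by compactness, it suffices to show that each point $y$ of $S$ in a real closed field extension of $K$ lies in (the extension of) a negligible set.
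Put
\[
\mathfrak p:=\{P\in K[Y]:P(y)=0\},\qquad\mathfrak q:=\{P\in K[Y]:|P(y)|<K^>\}.
\]
Since $S$ is bounded, each element of $K[y]$ is bounded by an element of $K$, so $\mathfrak p\subseteq\mathfrak q$ are ideals.
If some $P\in\mathfrak p$ has $\delta P\notin\mathfrak p$, then $y$ lies in $S\cap\{P=0,\ \delta P\neq0\}$, which is negligible by Lemma~\ref{lem:past}\ref{past:trans}.
So assume that $\delta\mathfrak p\subseteq\mathfrak p$.

It is enough to find $g=P/Q$, with $P,Q\in K[Y]$ and $Q\notin\mathfrak q$, and $\varepsilon\in\co$ such that
\begin{equation}\label{eq:lyap}
0<g(y)<\varepsilon\qquad\text{and}\qquad(\delta g)(y)\ges0.
\end{equation}
Indeed, for suitable $\eta\in K^>$, the point $y$ then lies in $S\cap\{|Q|\ges\eta,\ 0<g<\varepsilon,\ \delta g\ges0\}$, which is negligible by Corollary~\ref{cor:lyap}.
We distinguish three cases.

First, suppose that $\mathfrak q=\mathfrak p$.
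The derivation $\delta$ makes $K(y)$ an ordered differential field extension of $K$ with $y'=f(y)$.
If there were no $g$ as in \eqref{eq:lyap}, then $K(y)$ would be a pre-$H$-field extension of $K$ by Lemma~\ref{lem:preH}.
By Fact~\ref{fact:adh}\ref{adh:mc}, it would embed into an elementary extension of $K$, contradicting $\Sol(f)\cap S=\emptyset$.

Second, suppose that $\delta\mathfrak q\not\subseteq\mathfrak q$.
Take $P\in\mathfrak q$ and $\eta\in K^>$ with $(\delta P)(y)>\eta$.
By continuity of the derivation of $K$, there is a positive $e\in\co$ with $|e'|<\eta$.
Then $g:=P+e$ satisfies \eqref{eq:lyap} with $\varepsilon:=2e$.

Third, suppose that $\mathfrak q\neq\mathfrak p$ and $\delta\mathfrak q\subseteq\mathfrak q$.
Let $P_1,\dots,P_m$ generate $\mathfrak q$ and put $P:=\sum_iP_i^2$, so $0<P(y)<K^>$.
We have $\delta P=\sum_{i,j}B_{ij}P_iP_j$ with $B_{ij}\in K[Y]$, so $|(\delta P)(y)|\les\rho P(y)$ for some $\rho\in K$.
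Take $k\in K^>$ with $k^\dagger=\rho$.
Then $g:=kP$ has $\delta g=k(\rho P+\delta P)$, so it satisfies \eqref{eq:lyap} with any positive $\varepsilon\in\co$.
\end{proof}

\subsection{Definable sets of solutions}
Next we show that on $\Sol(f)$, every definable condition is semialgebraic.
For the index formula we need only the case $F=K$.

\begin{lem}\label{lem:trace}
Let $F\subseteq K$ be a real closed differential subfield that is grounded or $\omega$-free, and suppose that $f\in F[Y]^n$.
Then every $F$-definable subset of $\Sol(f)$ equals $\Sol(f)\cap S$ for some $S$ that is semialgebraic over $F$.
\end{lem}
\begin{proof}
By compactness, it suffices to show that points $y,z\in\Sol(f)^*$ with the same ordered field type over $F$ have the same type over $F$.
Let $F_1\subseteq K^*$ be the real closure of $F(y)$.
Sending $y$ to $z$ gives an ordered differential field embedding $F_1\to K^*$ over $F$.
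By Lemma~\ref{lem:cofinal} and Fact~\ref{fact:adh}\ref{adh:qe}, we need only check that it preserves the valuation.
Suppose not.
Convex subrings are comparable, so we obtain valuation rings $\cO_1\subsetneq\cO_2$ of $F_1$, each making it a pre-$H$-field extension of $F$.
Take $g\in\cO_2$ with $g>\cO_1$.

If $F$ is $\omega$-free, then Lemma~\ref{lem:cofinal} for $\cO_1$ gives $k\in F$ with $\cO_F<k<g$, contradicting $\cO_2\cap F=\cO_F$.
Suppose that $F$ is grounded.
Then so is $(F_1,\cO_2)$; let $h$ witness this, and let the asymptotic relations refer to $\cO_2$.
We have $g'>0$, and $g'\prec h^\dagger$ by \eqref{eq:ph3}, so $u:=\sqrt{|g'/h^\dagger|}$ satisfies $0<u\prec1$.
Hence
\[
u'\ =\ uu^\dagger\ \succcurlyeq\ uh^\dagger\ \succ\ u^2h^\dagger\ \asymp\ g'.
\]
But $g\pm u>\cO_1$ gives $|u'|<g'$, a contradiction.
\end{proof}

Since $\Sol(f)$ is bounded, each definable $X\subseteq\Sol(f)$ is of the form $\Sol(f)\cap S$ with $S$ bounded and semialgebraic.
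Put
\[
\mu(X)\ :=\ \ind_fS.
\]
By Proposition~\ref{prop:vanish}, this does not depend on $S$.
The function $\mu$ is additive, and it is $1$ on singletons by Lemma~\ref{lem:past}\ref{past:pt}.

\subsection{Integration over the constants}
\begin{lem}\label{lem:fubini}
Let $X\subseteq\Sol(f)$ be definable, and let $g\in K(Y)$ be regular on $X$ with $|g|\les1$ on $X$.
For $c\in C$, put $X_c:=\{y\in X:\st g(y)=c\}$.
Then $c\mapsto\mu(X_c)$ is a step function on $C$, and $\mu(X)=\int_C\mu(X_c)\,d\chi(c)$.
\end{lem}
\begin{proof}
Write $g=P/Q$ with $Q$ nowhere zero on $X$.
Since $Q(X)$ is closed, $|Q|\ges\eta$ on $X$ for some $\eta\in K^>$.
By Corollary~\ref{cor:gap}, there is a positive $\varepsilon\prec1$ such that $d(y):=g(y)-\st g(y)\prec\varepsilon$ for all $y\in X$.
We have $d(y)'=(\delta g)(y)$, so applying \eqref{eq:ph2} to $\varepsilon/2\pm d(y)$ gives $|\delta g|<-\varepsilon'/2$ on $X$.
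Hence we can choose a bounded semialgebraic $S$ with $X=\Sol(f)\cap S$ such that
\[
|Q|\ges\eta\qquad\text{and}\qquad|\delta g|\les-\varepsilon'/2\qquad\text{on }\overline S.
\]
For $t\in K$ and $c\in C$, put
\[
M(t):=\chi(S^-\cap\{g\les t\}),\qquad m(c):=\mu\{y\in X:\st g(y)\les c\}.
\]
Let $e\in\co$ with $e\ges\varepsilon$.
Then $e'\les\varepsilon'$, so $\delta(g-c-e)>0$ on $\overline S$.
Moreover, for $y\in X$ we have $\st g(y)\les c$ if and only if $g(y)\les c+e$.
Thus Lemma~\ref{lem:past}\ref{past:cut} gives
\[
m(c)\ =\ M(c+e)\qquad\text{for all }c\in C\text{ and all }e\in\co\text{ with }e\ges\varepsilon.
\]
Since $M$ is a step function on $K$, it follows that $m$ is a step function on $C$.
We claim that $m$ is right continuous.
Given $c$, choose $e$ so that $c+e$ exceeds all discontinuities of $M$ in $c+\co$.
Then $M$ is constant on $[c+e,c+r+e]$ for small enough $r\in C^>$, so $m$ is constant on $[c,c+r]$.

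Applying this to $-g$ shows that $\tilde m(c):=\mu\{y\in X:\st g(y)\ges c\}$ is a left continuous step function.
Now $\mu(X_c)=m(c)+\tilde m(c)-\mu(X)$, and $X_c=\emptyset$ for $|c|>1$.
By \eqref{eq:half},
\[
\int_{[-1,1]}\mu(X_c)\,d\chi(c)\ =\ m(1)+\tilde m(-1)-\mu(X)\ =\ \mu(X).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:index}
For every semialgebraic $S\subseteq K^n$, we have $\E(\Sol(f)\cap S)=\ind_fS$.
\end{thm}
\begin{proof}
Take $R>K$ in $K^*$.
Then $|y|^2<R$ on $\Sol(f)^*$, so by passing to $K^*$ we reduce to the case that $S$ is bounded.
It suffices to show that $\mu(X)=\E(X)$ for all definable $X\subseteq\Sol(f)$.
We do so by induction on $\rk X$, the case $X=\emptyset$ being clear.
By additivity and saturation, it is enough to find for each $y\in X^*$ a definable $U\subseteq X$ with $y\in U^*$ such that $\mu=\E$ on the definable subsets of $U$.
If $y\in K^n$, take $U:=\{y\}$.

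Otherwise, $K(y)$ is a proper d-algebraic pre-$H$-field extension of $K$.
Its residue field is larger than that of $K$, for otherwise it would be an $H$-field with constant field $C$, contrary to Fact~\ref{fact:adh}\ref{adh:const}.
So there is $g=P/Q\in K(Y)$ with $Q(y)\neq0$, $|g(y)|\les1$, and $\st g(y)\notin C$.
Consider the map $\st\circ\,g\colon X\cap\{Q\neq0,\ |g|\les1\}\to C$.
By Fact~\ref{fact:fubini}, only finitely many of its fibres have rank $\rk X$.
Let $U$ be the union of the other fibres, so $y\in U^*$.
For definable $V\subseteq U$, Lemma~\ref{lem:fubini}, the inductive assumption, and Fact~\ref{fact:fubini} give
\[
\mu(V)\ =\ \int_C\mu(V_c)\,d\chi(c)\ =\ \int_C\E(V_c)\,d\chi(c)\ =\ \E(V).\qedhere
\]
\end{proof}

If $V$ is the zero set of an ideal that is closed under $\delta$, then $V^-=V$. Hence:

\begin{cor}\label{cor:PH}
If $V\subseteq K^n$ is the zero set of an ideal of $K[Y]$ closed under $\delta$, and $V$ is bounded, then $\E(\Sol(f)\cap V)=\chi(V)$.
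\end{cor}

\section{Elimination and bounds}\label{sec:cons}

\subsection{Reduction to explicit systems}\label{subsec:explicit}
The index formula applies to implicit and singular equations through the usual decomposition by separants.
Let $F\subseteq K$ be a differential subfield and let $P\in F\{Y\}$ be nonzero of degree at most $d$, where now $Y$ is a single indeterminate.
Put $P_0:=P$, and as long as $P_j\notin F$, let $P_{j+1}$ be the partial derivative of $P_j$ with respect to the highest derivative of $Y$ occurring in it.
This ends with $P_k\in F^\times$ for some $k\les d$, and $\Zero(P)$ is the disjoint union of the sets
\[
W_j\ :=\ \{y\in K:P_0(y)=\dots=P_j(y)=0,\ P_{j+1}(y)\neq0\}\qquad(j<k).
\]
Fix $j$, let $q$ be the order of $Q:=P_j$, and view $Q$ and $T:=P_{j+1}$ as polynomials in $Y_0,\dots,Y_q$.
Define a polynomial system $f$ in the variables $Y_0,\dots,Y_q,Z$ by
\[
\delta Y_i=Y_{i+1}\ \ (i<q),\qquad
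\delta Y_q=-Z\Big(Q^\partial+\sum_{i<q}\frac{\partial Q}{\partial Y_i}Y_{i+1}\Big),\qquad
\delta Z=-Z^2\,\delta T,
\]
where $Q^\partial$ is obtained by differentiating the coefficients of $Q$.
Then $f$ has degree at most $2d+1$, and
\[
y\ \mapsto\ \big(y,y',\dots,y^{(q)},1/T(y)\big)
\]
is a bijection from $\{y:Q(y)=0,\ T(y)\neq0\}$ onto $\Sol(f)\cap\{Q=0,\ ZT=1\}$.
Under this bijection, $y^{(i)}$ is given by the polynomial $\delta^iY_0$, of degree at most $2di+1$.
So sign conditions on differential polynomials become semialgebraic conditions.
Treating each coordinate in this way, Theorem~\ref{thm:index} yields:

\begin{cor}\label{cor:explicit}
Let $P_1,\dots,P_n\in F\{Y\}$ be nonzero, and let $X\subseteq\Zero(P_1)\times\dots\times\Zero(P_n)$ be defined by sign conditions on differential polynomials over $F$.
Then $\E(X)$ is a finite sum of indices $\ind_fS$, where the pairs $(f,S)$ are defined over $F$ and constructed from these data by differential algebra alone.
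In particular, $\E(X)$ depends only on the data and the ordered differential field $F$, not on its embedding into $K$.
\end{cor}

\subsection{Elimination without the valuation}
\begin{thm}\label{thm:elim}
Let $X\subseteq K^{m+n}$ be valuation-free with discrete fibres $X_a$.
Then each set $B_k:=\{a\in K^m:\E(X_a)=k\}$ is valuation-free.
If the fibres are finite, then the projection of $X$ to $K^m$ is valuation-free.
\end{thm}
\begin{proof}
By Fact~\ref{fact:fubini} and the remark after it, $B_k$ is definable, $B_k^*=\{a:\E(X_a^*)=k\}$, and almost all $B_k$ are empty.
By compactness, it suffices to show that $\E(X_a^*)=\E(X_b^*)$ whenever $a,b\in(K^*)^m$ and there is an ordered differential field isomorphism $K\langle a\rangle\to K\langle b\rangle$ over $K$ sending $a$ to $b$.

Apply the last part of Fact~\ref{fact:dim} to the $j$-th coordinate projections of the fibres.
Let $P_j$ be the product of those resulting differential polynomials that remain nonzero when $a$ is substituted.
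The same ones remain nonzero when $b$ is substituted.
Hence
\[
X_a^*\subseteq\prod_j\Zero(P_j(a,Y))\qquad\text{and}\qquad X_b^*\subseteq\prod_j\Zero(P_j(b,Y)),
\]
and the claim follows from Corollary~\ref{cor:explicit} in $K^*$.
If the fibres are finite, then the projection of $X$ is $\bigcup_{k\ges1}B_k$.
\end{proof}

\subsection{Bounds}
We use the following standard estimate.
If $A\subseteq K^n$ is contained in a closed ball and defined by sign conditions on $s$ polynomials of degree at most $D$, where $s,D\ges2$, then
\begin{equation}\label{eq:bpr}
|\chi(A)|\ \les\ (sD)^{O(n)}.
\end{equation}
Indeed, there are $(sD)^{O(n)}$ realizable sign conditions.
Inside the ball, each realization is the difference of two nested closed sets given by nonstrict inequalities on these polynomials, and the sum of the Betti numbers of such a set is $(sD)^{O(n)}$; see \cite[Chapter~7]{bpr}.

\begin{prop}\label{prop:bound}
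Let $m,n,d\ges1$, let $f\in K[Y_1,\dots,Y_n]^n$ have degree at most $d$, and let $S\subseteq K^n$ be defined by sign conditions on $m$ polynomials of degree at most $d$.
Then $|\E(\Sol(f)\cap S)|\les(2mnd)^{O(n)}$.
\end{prop}
\begin{proof}
Write $S$ as a boolean combination of conditions $\pm P_i>0$, and take $R>K$ in $K^*$.
Replace these conditions by $\pm P_i-1/R>0$ and add the condition $R-|Y|^2>0$, obtaining a bounded set $T\subseteq(K^*)^n$.
Since $\Sol(f)$ is bounded and each $P_i(\Sol(f))$ is closed and discrete, $\Sol(f)^*\cap T=(\Sol(f)\cap S)^*$.
So $\E(\Sol(f)\cap S)=\chi(T^-)$ by Theorem~\ref{thm:index}.

Let $Q$ be one of the $2m+1$ polynomials defining $T$.
Then $Q,\delta Q,\dots,\delta^nQ$ have no common zero $a\in(K^*)^n$.
Otherwise the field $K(a)$ would contain $R^{\pm1}$ and its first $n$ derivatives, which are $n+1$ algebraically independent elements over $K$.
Hence $T^-$ is defined by sign conditions on $(2m+1)(n+1)$ polynomials of degree at most $(n+2)d$, and \eqref{eq:bpr} applies.
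\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:bound}]
Since $X$ has empty interior, each of its points is a zero of one of the nonzero differential polynomials defining it.
By Section~\ref{subsec:explicit}, $X$ is therefore a disjoint union of at most $md$ sets, each in definable bijection with a set $\Sol(f)\cap S$ in at most $r+2$ variables.
Here $S$ is defined by at most $m+d+1$ polynomials, and these and $f$ have degree at most $d(2dr+1)$.
Now apply Proposition~\ref{prop:bound}.
\end{proof}

For the lower bound mentioned in the introduction, let $A_j$, $j<r$, be the linear differential operator over $\R[x]$ of order less than $r$ that extracts the coefficient of $x^j$ from a polynomial of degree less than $r$.
Then $(Y^{(r)})^2+\sum_{j<r}\prod_{k=1}^d(A_j(Y)-k)^2$ has exactly $d^r$ zeros in $\T$.

\section{The converse}\label{sec:converse}

\subsection{Subsets of nonzero Euler characteristic}
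Say that $X\subseteq K$ has \emph{depth at most $r$} if for each $y\in X$, the set $\{v(z-y):z\in X,\ z\neq y\}$ has at most $r$ elements.

\begin{lem}\label{lem:depth}
If $X\subseteq K$ is nonempty, discrete, $A$-definable, and of depth at most $r$, then $X$ has an $A$-definable subset $X^\circ$ with $\E(X^\circ)=\pm1$.
\end{lem}
\begin{proof}
By recursion on $r$, we construct $X^\circ$ so that it depends only on the set $X$ and is uniformly definable in families, without extra parameters.
If $X$ is a singleton, put $X^\circ:=X$.
Otherwise, take $y_0\in X$ and let $\gamma$ be the least value of $v(z-y_0)$ for $z\in X\setminus\{y_0\}$.
By the ultrametric inequality, $\gamma$ does not depend on $y_0$.
Take $u>0$ with $vu=\gamma$, and define $\pi\colon X\to C$ by $\pi(y):=\st((y-y_0)/u)$.
The fibres $X_c$ of $\pi$ have depth at most $r-1$.

Let $D$ be the set of $c\in\pi(X)$ with $\E(X_c^\circ)=1$ if there are any, and $D:=\pi(X)$ otherwise.
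Then $D\subseteq C$ is nonempty and semialgebraic, and $\E(X_c^\circ)$ is constant on $D$.
Let $J$ be the leftmost component of $D$ if that is a point, and the interior of that component otherwise.
Put $X^\circ:=\bigcup_{c\in J}X_c^\circ$, so $\E(X^\circ)=\pm1$ by Fubini.
Another choice of $y_0$ and $u$ changes $\pi$ by an increasing affine map of $C$, and so gives the same $X^\circ$.
Uniform definability follows from Fact~\ref{fact:fubini} and the remark after it.
\end{proof}

The sets to which we apply this come from the Newton diagram method.

\begin{fact}[{\cite[Sections~13.6, 14.2, and 14.3]{ADH}}]\label{fact:newton}
Let $F\subseteq K$ be an $\omega$-free $H$-subfield, and let $P\in F\{Y\}$ have order at most $r$ and Newton degree~$1$.
Then $P$ has Newton degree~$1$ over $K$, and $\Zero(P)\cap\cO$ is nonempty and of depth at most $r$.
\end{fact}

We recall the reason for the bound.
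Let $y$ and $y+u\neq y$ be zeros of $P$ in $\cO$.
The Newton polynomial of $P(y+uY)$ lies in $C[Y](Y')^{\N}$, has degree at most $1$, and vanishes at $0$ and $1$, so it is a multiple of $Y'$.
Thus $vu$ is an eventual exceptional value of the linearization of $P$ at $y$.
In $K$, these values are the valuations of the nonzero elements of the kernel of that operator, and the kernel has dimension at most $r$ over $C$.

\subsection{A geometric characterization of closed \texorpdfstring{$H$}{H}-fields}
\begin{defn}
A real closed differential field $F$ has the \textbf{Wa\.zewski property} if for all $n$, all $f\in F[Y_1,\dots,Y_n]^n$, and all semialgebraic $S\subseteq F^n$ with $\ind_fS\neq0$, there is $y\in S$ with $y'=f(y)$.
\end{defn}

\begin{thm}\label{thm:axiom}
A real closed $H$-field $F$ with nontrivial derivation is closed if and only if it has the Wa\.zewski property.
\end{thm}
\begin{proof}
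Closed $H$-fields have the property by Theorem~\ref{thm:index}.
Conversely, suppose that $F$ has it, and embed $F$ into a closed $H$-field $K$.
By Theorem~\ref{thm:index}, if $f$ and $S$ are defined over $F$ and $\E(\Sol(f)\cap S)\neq0$ in $K$, then $\Sol(f)\cap S$ has a point in $F^n$.

Let $a\in F$.
The sets $\{y\in K:y'=a\}$ and $\{y\in K^>:y'=ay\}$ are in definable bijection with $C$ and $C^>$, so they have Euler characteristic $-1$.
Thus $F$ is Liouville closed.

By Example~\ref{ex:riccati}, the system \eqref{eq:ric} has a solution $(u,w)\in F^2$.
Since $F$ is Liouville closed, there is $\phi\in F$ with $\phi'\neq0$ and $(\phi')^\dagger=-u$.
Subtracting a constant, we arrange that $\phi\not\asymp1$.
Then $w=c\phi'$ for some $c\in C_F$, and $u=-\phi^\dagger-\phi^{\dagger\dagger}$.
Substituting into $a=w^2-2u'-u^2$ gives
\[
a-2(\phi^{\dagger\dagger})'+(\phi^{\dagger\dagger})^2\ =\ (c^2\phi^2-1)(\phi^\dagger)^2\ \succcurlyeq\ (\phi^\dagger)^2.
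\]
So \eqref{eq:omega} holds with $g=\phi$ or $g=1/\phi$, and $F$ is $\omega$-free.

Finally, let $P\in F\{Y\}$ have Newton degree~$1$.
By Fact~\ref{fact:newton} and Lemma~\ref{lem:depth}, there is an $F$-definable $X\subseteq\Zero(P)\cap\cO$ with $\E(X)=\pm1$.
In the notation of Section~\ref{subsec:explicit}, some $X\cap W_j$ has nonzero Euler characteristic.
By Lemma~\ref{lem:trace}, its image in the corresponding $\Sol(f)$ is of the form $\Sol(f)\cap S$ with $S$ semialgebraic over $F$.
So this image has a point with coordinates in $F$, whose first coordinate is a zero of $P$ in $\cO_F$.
Hence $F$ is newtonian.
\end{proof}

\subsection{Completeness of the index test}
\begin{prop}\label{prop:support}
Let $A\subseteq K$.
Every nonempty discrete $A$-definable set has an $A$-definable subset of nonzero Euler characteristic.
\end{prop}
\begin{proof}
We may assume that $K$ is sufficiently saturated relative to $A$.
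Call a discrete $A$-definable set \emph{null} if $\E$ vanishes on all its $A$-definable subsets.
Finite unions of null sets are null.
By Fubini, so is the preimage of a null set under an $A$-definable map with discrete domain.
Call $B\subseteq K$ \emph{good} if each finite tuple from $B$ lies in some discrete $A$-definable set but in no null set.
The empty set is good, and so is the union of a chain of good sets.

We claim that if $B$ is small and good, and $X\subseteq K^n$ is discrete and $(A\cup B)$-definable with $\E(X)\neq0$, then $B\cup\{c_1,\dots,c_n\}$ is good for some $c\in X$.
For any sufficiently long tuple $b$ from $B$, we can write $X=D_b$ with $D$ discrete and $A$-definable, using Fact~\ref{fact:dim}.
So for all $c\in X$, each tuple from $B\cup\{c_1,\dots,c_n\}$ lies in a discrete $A$-definable set.
If the claim fails, then saturation and the closure properties above give such $b$ and $D$ together with a null set $N\subseteq D$ with $N_b=X$.
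The $A$-definable set $\{\tilde b:\E(N_{\tilde b})=\E(X)\}$ is discrete, as it is contained in a projection of $N$.
It contains $b$, so it has an $A$-definable subset $V$ with $\E(V)\neq0$.
Then the part of $N$ over $V$ has Euler characteristic $\E(X)\E(V)\neq0$, a contradiction.

Iterating the claim yields a small good set $B$ such that every discrete $(A\cup B)$-definable set of nonzero Euler characteristic has a point with coordinates in $B$.
Applying this to singletons shows that $B$ is definably closed and contains $A$.
So $B$ is a real closed differential subfield closed under $\st$, hence an $H$-subfield.
It contains a solution of $y'=1$, and it has the Wa\.zewski property by Theorem~\ref{thm:index}.
Thus $B$ is closed by Theorem~\ref{thm:axiom}, so it is an elementary substructure of $K$.
Every nonempty $A$-definable set therefore has a point with coordinates in $B$, and so is not null.
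\end{proof}

\begin{thm}\label{thm:converse}
Let $F$ be a real closed pre-$H$-field that is grounded or $\omega$-free, let $f\in F[Y_1,\dots,Y_n]^n$, and let $S\subseteq F^n$ be semialgebraic.
Then the following are equivalent:
\begin{enumerate}
\item\label{conv:some} $y'=f(y)$ has a solution in $S$ in some closed $H$-field extension of $F$;
\item\label{conv:all} $y'=f(y)$ has a solution in $S$ in every closed $H$-field extension of $F$;
\item\label{conv:ind} $\ind_fT\neq0$ for some semialgebraic $T\subseteq S$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:index} shows that \ref{conv:ind} implies \ref{conv:all}, which implies \ref{conv:some} by Fact~\ref{fact:adh}\ref{adh:mc}.
Suppose that $K$ witnesses \ref{conv:some}.
By Proposition~\ref{prop:support}, $\Sol(f)\cap S$ has an $F$-definable subset of nonzero Euler characteristic.
By Lemma~\ref{lem:trace}, this subset is $\Sol(f)\cap T$ for some $T\subseteq S$ semialgebraic over $F$.
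Then $\ind_fT\neq0$ by Theorem~\ref{thm:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:real}]
Let $F$ be the Hardy field of germs at $+\infty$ of semialgebraic functions, which is real closed and grounded.
Bounded semialgebraic subsets of $F^n$ correspond to germs at $x=+\infty$ of semialgebraic sets $T\subseteq\R^{1+n}$ with bounded fibres.
As in the proof of Proposition~\ref{prop:cross}, the two meanings of $T^-$ agree for large $x$.
Hence $\ind_fT$ is the eventual value of $\chi((T^-)_x)$.
A solution is non-oscillating if and only if the germs of its components generate a Hardy field over $\R(x)$, that is, lie in a common maximal Hardy field.
Every maximal Hardy field contains $F$ and is a closed $H$-field by \cite{maxHf}.
It remains to apply Theorem~\ref{thm:converse}.
\end{proof}

\section{Transserial tame pairs and positive dimension}\label{sec:pairs}

In this final section, we determine how far $\E$ reaches in the setting of \cite{pcdim}.
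A \emph{transserial tame pair} $(K,L)$ consists of closed $H$-fields $L\subsetneq K$ with small derivation such that the convex hull $\dot\cO$ of $L$ in $K$ equals $L+\dot\co$, where $\dot\co$ is its maximal ideal.
Then $C\subseteq L$, and the resulting map $\dot\cO\to L$ is a differential ring morphism.
The theory of such pairs is model complete once both valuations are in the language \cite{pcpairs}.
A set definable in the pair is \emph{coanalyzable relative to $C$} if it gains no points in any elementary extension of models of the theory (with its parameters named) that adds no constants.
The set $L$ is discrete but not coanalyzable relative to $C$, and \cite[Section~6]{pcdim} asks what can be said about the sets that are.
They are exactly the sets on which $\E$ is defined.

\begin{prop}\label{prop:pairs}
A set $X\subseteq K^n$ definable in a transserial tame pair $(K,L)$ is coanalyzable relative to $C$ if and only if it is discrete and definable in $K$.
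\end{prop}
\begin{proof}
The right-to-left direction follows from Facts~\ref{fact:dim} and \ref{fact:adh}\ref{adh:const}.
For the converse, take a $|K|^+$-saturated elementary extension $(K^*,L^*)$ whose reduct $K^*$ is strongly $|K|^+$-homogeneous.
Let $K_1$ and $L_1$ consist of the elements of $K^*$ that are d-algebraic over $K$ and over $L$, respectively.
Both are real closed $H$-subfields containing all constants of $K^*$, and both inherit the Wa\.zewski property from $K^*$.
So they are closed by Theorem~\ref{thm:axiom}.
Also, $L_1\subseteq L^*$ by Fact~\ref{fact:adh}\ref{adh:const}.

Let $g\in K_1\cap\dot\cO^*$.
Take $P\in K\{Y\}$ with $P(g)=0$ whose coefficients lie in $\dot\cO$, but not all in $\dot\co$.
Applying the morphism $\dot\cO^*\to L^*$ to this equation shows that the image of $g$ lies in $L_1$.
Hence $(K_1,L_1)$ is a transserial tame pair and a substructure of $(K^*,L^*)$, so it is an elementary substructure.
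It has the same constants as $K^*$, so $X^*\subseteq K_1^n$.
Every automorphism of $K^*$ over $K$ restricts to an automorphism of $(K_1,L_1)$ and thus preserves $X^*$.
By compactness, $X$ is definable in $K$.
It is discrete because all points of $X^*$ are d-algebraic over $K$.
\end{proof}

The restriction to these sets cannot simply be dropped if Fubini's theorem is to hold.

\begin{prop}\label{prop:nofubini}
The function $\E$ has no extension to all definable sets in $K$ that is additive and has the Fubini property of Fact~\ref{fact:fubini}.
Likewise, it has no such extension to all discrete sets definable in a transserial tame pair.
\end{prop}
\begin{proof}
Such an extension would be invariant under definable bijections.
Both $(0,1)$ and $(1,+\infty)$ are in definable bijection with $K^>$, so $\E(K^>)=-1$.
The derivation maps $X:=\{y:y'>0\}$ onto $K^>$, and its fibres are cosets of $C$, so $\E(X)=1$.
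On the other hand, $X$ is the disjoint union of $\{y:y>\cO\}$ and $\{c-\varepsilon:c\in C,\ 0<\varepsilon\prec1\}$.
These are in definable bijection with $\co^>$ and $C\times\co^>$, so $\E(X)=(1+\E(C))\E(\co^>)=0$, a contradiction.
For a pair $(K,L)$, apply the same argument inside the discrete set $L$.
\end{proof}

We do not know whether $\E$ extends to all definable sets in $K$ if one asks only for additivity and invariance under definable bijections.

\begin{thebibliography}{ADH17b}

\bibitem[ADH17a]{ADH} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Annals of Mathematics Studies 195, Princeton University Press, 2017.

\bibitem[ADH17b]{dim} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{Dimension in the realm of transseries}, in: Ordered Algebraic Structures and Related Topics, Contemp. Math. 697, 2017. arXiv:1607.07173.

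\bibitem[ADH22]{divp} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{On a differential intermediate value property}, Rev. Un. Mat. Argentina 64 (2022).

\bibitem[ADH24]{maxHf} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{The theory of maximal Hardy fields}, 2024. arXiv:2408.05232.

\bibitem[BPR06]{bpr} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[Bin17]{bin} G. Binyamini, \emph{Bezout-type theorems for differential fields}, Compos. Math. 153 (2017). arXiv:1501.03121.

\bibitem[Con78]{conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

\bibitem[Dri98]{tame} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[Dri25]{fubini} L. van den Dries, \emph{Extending Fubini measures}, 2025. arXiv:2512.22662.

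\bibitem[LZZ11]{lzz} J. Liu, N. Zhan, and H. Zhao, \emph{Computing semi-algebraic invariants for polynomial dynamical systems}, in: Proceedings of EMSOFT 2011.

\bibitem[McC89]{mccord} C. McCord, \emph{On the Hopf index and the Conley index}, Trans. Amer. Math. Soc. 313 (1989).

\bibitem[Mor29]{morse} M. Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. 51 (1929).

\bibitem[Pug68]{pugh} C. Pugh, \emph{A generalized Poincar\'e index formula}, Topology 7 (1968).

\bibitem[Pyn24]{pcpairs} N. Pynn-Coates, \emph{Tame pairs of transseries fields}, 2024. arXiv:2408.07033.

\bibitem[Pyn25]{pcdim} N. Pynn-Coates, \emph{Dimension and topology in transserial tame pairs}, arXiv preprint, 2025.

\bibitem[Sin78]{singer} M. F. Singer, \emph{The model theory of ordered differential fields}, J. Symbolic Logic 43 (1978).

\bibitem[Spe26]{sinks} \emph{Spectral classification and smooth linearization of five-dimensional sinks away from equilibrium}, preprint, 2026. arXiv:2612.25643.

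\bibitem[Srz94]{srz} R. Srzednicki, \emph{Periodic and bounded solutions in blocks for time-periodic nonautonomous ordinary differential equations}, Nonlinear Anal. 22 (1994).

\bibitem[Waz47]{waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947).

\end{thebibliography}

\end{document}
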